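\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\dra}{\dashrightarrow}
\DeclareMathOperator{\spec}{Spec}

\title{Uniform Bounds for Fibers and Height Gaps\\via Finite Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
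Bell, Ghioca, and Satriano showed that if an orbit of an \'etale endomorphism in characteristic $0$ meets every fiber of a morphism in a finite set, then these sets have bounded size. We give a short algebraic proof, which applies directly to unramified endomorphisms of possibly singular varieties. It uses no $p$-adic embedding, no completion, and no analytic function. We also reprove their height gap theorem with the product formula as the only arithmetic input. When the function evaluated along the orbit is a morphism, we obtain an explicit gap that does not depend on the dynamics.
\end{abstract}

\maketitle

\section{Introduction}

Let $\NN=\{0,1,2,\dots\}$. For an endomorphism $\Phi$ of a quasi-projective variety $X$ and a point $x$ of $X$, write $\Phi^n$ for the $n$-fold composite and $\OO_\Phi(x)=\{\Phi^n(x):n\in\NN\}$ for the orbit. The main purpose of this note is to give a simpler proof of \cite[Theorem~1.1]{BGS}, which is the \'etale case of the last assertion below.

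\begin{theorem}
\label{thm:fibers}
Let $f\colon X\lra Y$ be a morphism of quasi-projective varieties over a field $K$ of characteristic $0$, let $\Phi$ be an unramified (for example, \'etale) endomorphism of $X$, and let $x\in X(K)$. Then there is an integer $N$ such that, for every $y\in Y(K)$, the set
\[
S_y:=\{n\in\NN: f(\Phi^n(x))=y\}
\]
is either infinite or has at most $N$ elements. In particular, if the sets $\OO_\Phi(x)\cap f^{-1}(y)$ are all finite, then their sizes are bounded independently of $y\in Y(K)$.
\end{theorem}

The simplest earlier proof we know is that of \cite{BGS}, combined with Poonen's proof \cite{Poonen} of the $p$-adic Arc Lemma. It rests on the machinery built by Bell, Ghioca, and Tucker \cite{BGT} for the \'etale case of the Dynamical Mordell--Lang Conjecture. One embeds a ring of definition into $\ZZ_p$ by \cite[Lemma~3.1]{Bell}, passes to a smooth model, constructs analytic coordinates on a residue disc, and interpolates the orbit by convergent power series. One then describes $f$ by a piecewise analytic function and applies Strassman's theorem.

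We replace these steps by two short lemmas, both proved in full. An unramified endomorphism $\sigma$ of a Noetherian local ring $(A,\fn)$ with finite residue field permutes each finite ring $A/\fn^i$. After passing to an iterate, this forces the finite differences of a function along the orbit to vanish to high order (Lemma~\ref{lem:differences}). One division of polynomials then bounds the number of times a value can occur (Lemma~\ref{lem:count}). Any residue characteristic will do, singular points need no special treatment, and every sum is finite. The theorem of \cite{BGT} is not used, and in fact follows from the same argument (Remark~\ref{rem:DML}).

The underlying strategy is still that of Skolem, Mahler, and Lech, and the ingredients have precedents. Expanding $\sigma^n=(1+\Delta)^n$ is Poonen's idea \cite{Poonen}; he applies it in a Tate algebra, and Xie \cite{Xie} extends the resulting interpolation in the language of Berkovich spaces. Actions on finite quotients of local rings were used by Bass and Lubotzky \cite{BL}. Lemma~\ref{lem:count} is a form of Strassman's bound \cite{Strassman}, and Hansel \cite{Hansel} had already replaced $p$-adic analysis by valuations of binomial sums in the case of linear recurrences. Our contribution is to carry out the whole argument in the uncompleted local ring, measuring size by order of vanishing on the base.

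Reduction to a finite ring also proves the other main result of \cite{BGS}, namely \cite[Theorem~1.3]{BGS}. This is the first assertion of the next theorem.

\begin{theorem}
\label{thm:gap}
Let $\Phi$ be any endomorphism of a quasi-projective variety $X\subseteq\PP^r$ over $\Qbar$, let $f\colon X\dra\PP^1$ be a rational function, and let $x\in X(\Qbar)$. If $f(\OO_\Phi(x))$ is infinite, then
\[
\limsup_{n\to\infty}\frac{h(f(\Phi^n(x)))}{\log n}>0,
\]
where $h$ is the absolute logarithmic Weil height. If moreover $f$ is a morphism and all the data are defined over a number field $K$, then the left side is at least $1/(2r[K:\QQ])$.
\end{theorem}

Here $f$ is understood to be defined along the orbit, although Remark~\ref{rem:undefined} shows that this is not necessary.

Bell, Hu, and Satriano \cite[\S2]{BHS} have already given a short proof of the first assertion, valid also for rational self-maps. It has two ingredients: a Noetherian argument on $X\times X$, and Schanuel's asymptotic formula for the number of points of bounded height. When $f$ is a morphism we need neither, since the pigeonhole principle can be applied to the orbit itself. For general $f$ the gain over \cite{BHS} is more modest: we keep their Noetherian argument and replace Schanuel's theorem by the product formula. Playing congruences against growth in this way is an old idea; compare Hall \cite{Hall}.

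\section{Proofs of the main results}

Throughout, $x_n:=\Phi^n(x)$. We use the following standard facts.

\begin{enumerate}
\item[(a)] Finitely many varieties over a field $K$, with finitely many morphisms and $K$-points, descend to schemes of finite type, morphisms, and sections over some finitely generated subring of $K$. An unramified morphism can be taken to descend to an unramified one \cite[8.8.2, 17.7.8]{EGA}.
\item[(b)] A finitely generated domain of characteristic $0$ becomes smooth over $\ZZ$, and hence regular, after inverting a suitable nonzero element (generic smoothness). The residue fields of a finitely generated ring at its maximal ideals are finite (the Nullstellensatz).
\item[(c)] If $(R,\fm)$ is a regular local ring, then $v(a):=\sup\{i:a\in\fm^i\}$ extends to a valuation with values in $\ZZ\cup\{\infty\}$ on the fraction field of $R$. Indeed, $\bigcap_i\fm^i=0$ and the associated graded ring is a polynomial ring over a field \cite[10.19, 11.22]{AM}.
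\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:fibers}]
The last assertion follows from the first, because either the orbit is finite or $n\mapsto x_n$ is injective. To prove the first, we are free to \emph{pass to progressions}: for any $d\geq1$, it is enough to treat the pairs $(\Phi^d,x_t)$ for $d$ consecutive values of $t$. This is because the corresponding progressions $t+d\NN$ cover all but finitely many elements of $\NN$, and we may add up the bounds.

By (a) and (b), there is a regular local ring $(R,\fm)$ contained in $K$, with finite residue field, over which $X$ and $Y$ have models $\X$ and $\Y$ of finite type such that $f$, $\Phi$, and $x$ extend and $\Phi$ remains unramified. Let $v$ be the valuation in (c), let $p$ be the characteristic of $R/\fm$, and put $c:=v(p)+1$. This is finite because $p\neq0$ in $K$. The exponent of $p$ in $j!$ is at most $j$, and all other primes are units of $R$, so
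\begin{equation}
\label{eq:factorial}
v(j!)\leq(c-1)j\qquad\text{for all }j\geq0.
\end{equation}

The set $\X(R/\fm)$ is finite, so the orbit is eventually periodic modulo $\fm$. Passing to progressions, we may assume that $x$ reduces to a point $\xi\in\X$ fixed by $\Phi$. Let $(A,\fn)$ be the local ring of $\X$ at $\xi$. Pullback by $\Phi$ and evaluation at $x$ are local homomorphisms
\[
\sigma\colon A\lra A\qquad\text{and}\qquad\varepsilon\colon A\lra R,
\]
and $\varepsilon\sigma^n$ is evaluation at $x_n$. The field $A/\fn=R/\fm$ is finite, and $\sigma(\fn)A=\fn$ because $\Phi$ is unramified.

\begin{lemma}
\label{lem:differences}
There is an integer $d\geq1$ such that the additive map $\Delta:=\sigma^d-1$ satisfies $\Delta^j(A)\subseteq\fn^{cj}$ for all $j\geq0$.
\end{lemma}

\begin{proof}
An endomorphism of a finite field is onto, so $A=\sigma(A)+\fn$. Since $\sigma(\fn^i)$ generates the ideal $\fn^i$, it follows that $\fn^i=\sigma(\fn^i)+\fn^{i+1}$ for all $i\geq0$. Hence $\sigma$ maps the finite ring $A/\fn^{c+1}$ onto itself. Let $d$ be the order of this permutation, so that $\Delta(A)\subseteq\fn^{c+1}$.

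It suffices to show that $\Delta(\fn^i)\subseteq\fn^{i+c}$ for all $i$. We have just seen this for $i\leq1$. If it holds for some $i\geq1$, then for $a\in\fn$ and $b\in\fn^i$ we get
\[
\Delta(ab)=\Delta(a)\,\sigma^d(b)+a\,\Delta(b)\in\fn^{i+1+c},
\]
so it holds for $i+1$.
\end{proof}

Passing to progressions once more, which does not change $A$, we may assume $d=1$.

\begin{lemma}
\label{lem:count}
Let $g\in A$ and $a_n:=\varepsilon\sigma^n(g)$. If the sequence $(a_n)$ is not constant, then there is an integer $N$ such that it takes no value more than $N$ times.
\end{lemma}

\begin{proof}
Let $F$ be the fraction field of $R$. Put $b_j:=\varepsilon(\Delta^jg)/j!\in F$ and $(T)_j:=T(T-1)\cdots(T-j+1)$. Expanding $\sigma^n=(1+\Delta)^n$ gives
\begin{equation}
\label{eq:newton}
a_n=\sum_{j=0}^{M}b_j\,(n)_j\qquad\text{whenever }0\leq n\leq M.
\end{equation}
By Lemma~\ref{lem:differences} and \eqref{eq:factorial}, we have $v(b_j)\geq j$. As $(a_n)$ is not constant, $b_j\neq0$ for some $j\geq1$. There is therefore a largest index $N\geq1$ at which $\min_{j\geq1}v(b_j)$ is attained.

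Suppose that $a_n=\alpha$ for $N+1$ distinct indices $n$. Let $M\geq N$ be the largest of them, and let $Q\in\ZZ[T]$ be the monic polynomial of degree $N+1$ having them as roots. For $P\in F[T]$, let $\lambda(P)$ be the coefficient of $T^N$ in the remainder of $P$ on division by $Q$. The map $\lambda$ is $F$-linear, kills polynomials of degree less than $N$, and sends $(T)_N$ to $1$. Since $Q$ is monic, it also sends $\ZZ[T]$ into $\ZZ$. By \eqref{eq:newton}, $Q$ divides $-\alpha+\sum_{j\leq M}b_j(T)_j$. Applying $\lambda$ to this polynomial yields
\[
0=b_N+\sum_{N<j\leq M}\lambda\bigl((T)_j\bigr)\,b_j .
\]
This is impossible, because each term of the sum has valuation greater than $v(b_N)$.
\end{proof}

To finish, choose an affine open neighborhood $\spec B\subseteq\Y$ of $f(\xi)$, and let $f^*\colon B\lra A$ be the pullback. Then $f(x_n)$ is the $K$-point of $\spec B$ given by $\varepsilon\sigma^nf^*$. If $f(x_n)$ does not depend on $n$, then each $S_y$ is empty or infinite. Otherwise, there is some $g\in f^*(B)$ for which $a_n=\varepsilon\sigma^n(g)$ is not constant. Since $a_n$ is determined by $f(x_n)$, it is constant on each $S_y$. Lemma~\ref{lem:count} now gives $|S_y|\leq N$ for all $y$.
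\end{proof}

\begin{remark}
\label{rem:DML}
Given a closed subvariety $V\subseteq X$, include it in the model, and apply Lemma~\ref{lem:count} to the elements of its ideal in $A$. On each of the progressions above, we find that $x_n\in V$ either for all $n$ or for finitely many $n$. This recovers the Dynamical Mordell--Lang theorem for \'etale maps \cite[Theorem~1.3]{BGT}.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Let $K$ be a number field of definition and put $a_n:=f(x_n)\in\PP^1(K)$. Let $(R,\fp)$ be the localization of the ring of integers of $K$ at a maximal ideal, and let $q:=|R/\fp|$. For $k\geq1$, note that $|\PP^s(R/\fp^k)|=q^{sk}(1+q^{-1}+\dots+q^{-s})\leq2q^{sk}$.

If two distinct points $a,b\in\PP^1(K)=\PP^1(R)$ are congruent modulo $\fp^k$, then Liouville's inequality gives
\begin{equation}
\label{eq:liouville}
h(a)+h(b)\geq\frac{k\log q}{[K:\QQ]}-\log2.
\end{equation}
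To see this, write $a=[\alpha_0:\alpha_1]$ and $b=[\beta_0:\beta_1]$ with coprime coordinates in $R$, and apply the product formula to $\delta:=\alpha_0\beta_1-\alpha_1\beta_0\neq0$. At $\fp$ use $\delta\in\fp^k$. At every other place use $|\delta|\leq\max_i|\alpha_i|\max_i|\beta_i|$, with an extra factor $2$ if the place is archimedean.

\smallskip
\emph{The first assertion.} We begin with the observation of \cite[Lemma~2.2]{BHS}. Let $U$ be the domain of $f$, and let
\[
W:=\{(u,u')\in U\times U:f(u)\neq f(u')\}.
\]
Since $X\times X$ is Noetherian, the union of the open sets $(\Phi\times\Phi)^{-i}(W)$ over $i\geq0$ equals the union over $0\leq i<\ell$, for some $\ell\geq1$. So if $a_{m+i}=a_{n+i}$ holds for $0\leq i<\ell$, then it holds for all $i\geq0$. The sequence $(a_n)$ takes infinitely many values and so is not eventually periodic. Hence the tuples $w_n:=(a_n,\dots,a_{n+\ell-1})$ are pairwise distinct.

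For each $k\geq1$, two of the tuples $w_n$ with $0\leq n\leq(2q^k)^\ell$ are congruent modulo $\fp^k$. Applying \eqref{eq:liouville} in a coordinate where they differ, we find an index $n_k<(2q^k)^\ell+\ell$ with
\[
2h(a_{n_k})\geq\frac{k\log q}{[K:\QQ]}-\log2.
\]
These heights tend to infinity, so $n_k\to\infty$, and $\limsup h(a_n)/\log n\geq1/(2\ell[K:\QQ])>0$.

\smallskip
\emph{The second assertion.} This argument does not use the first. Assume $f$ is a morphism. By (a), we may choose $\fp$ so that $X$ has a locally closed model $\X\subseteq\PP^r_R$ to which $\Phi$, $f$, and $x$ extend. There are infinitely many $n\geq2q^r$ with $a_n\notin\{a_0,\dots,a_{n-1}\}$. For such an $n$, let $k$ be maximal with $2q^{rk}\leq n$. Then $|\X(R/\fp^k)|\leq n$, so $x_i\equiv x_j\pmod{\fp^k}$ for some $0\leq i<j\leq n$. Applying $f\circ\Phi^{n-j}$, we get $a_m\equiv a_n\pmod{\fp^k}$ for some $m<n$. Since $a_m\neq a_n$, inequality \eqref{eq:liouville} gives
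\[
\max\{h(a_m),h(a_n)\}\geq\frac{\log n}{2r[K:\QQ]}-O(1).
\]
The index attaining this maximum is at most $n$ and tends to infinity with $n$, which proves the bound.
\end{proof}

\begin{remark}
\label{rem:undefined}
The first assertion of Theorem~\ref{thm:gap} remains true if the orbit is allowed to leave $U$, provided that we consider only those $n$ with $x_n\in U$. Put $a_n:=*$ for the other $n$. The closures of the tails of the orbit stabilize, so after discarding finitely many terms and replacing $X$ by a closed subvariety, we may assume that every tail is dense in $X$. Then $\Phi$ permutes the generic points of $X$. Choose $e\geq1$ such that $\Phi^e$ fixes them all.

We claim that $w_0,w_e,w_{2e},\dots$ are distinct. Suppose $w_m=w_{m+d}$, where $d$ is a positive multiple of $e$. Then $(x_n,x_{n+d})\notin W$ for all $n\geq m$, so by density the graph of $\Phi^d$ misses $W$. Thus $f\circ\Phi^d=f$ near each generic point of $U$. For every $j\geq1$, it follows that $f\circ\Phi^{jd}=f$ near these points, and hence on all of $U\cap\Phi^{-jd}(U)$. So the terms $a_n\neq*$ take at most one value on each residue class modulo $d$, a contradiction. The pigeonhole argument now applies to the tuples $w_{en}$, with $*$ counted as one more residue class.
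\end{remark}

\end{document}
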